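\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathrm E}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\i{\mathrm i}
\def\1{{\bf 1}}
\def\cH{{\cal H}}
\def\cD{{\cal D}}
\def\cA{{\cal A}}
\def\la{\lambda}
\def\vep{\varepsilon}
\def\eqd{\stackrel{\rm d}{=}}
\def\limd{\stackrel{\rm d}{\longrightarrow}}
\def\limfdd{\stackrel{\rm fdd}{\longrightarrow}}
\def\noi{\noindent}

\begin{document}

\title{Scaling transition for stationary random fields\\ in almost every orientation}
\author{Claude}
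\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scaling transition is a change in the limit of partial sums of a random field over rectangles as the relative growth rates of the sides vary. It has been found in particular models, usually with unbalanced limits that are fractional Brownian sheets having all Hurst indices but one equal to $1/2$ or $1$. We prove that this is a general law once the rectangles may be rotated. For an arbitrary stationary field on $\Z^\nu$ with finite variance and almost every orientation (all but countably many if $\nu=2$), every completely unbalanced limit has the covariance of a sum of sheets with Hurst vectors $(1/2,\dots,1/2,H,1,\dots,1)$. For randomly oriented rectangles we also prove that the limits exist and identify them. This is done for Gaussian fields with regularly varying spectral density and, apart from finitely many critical exponents, for all associated fields that have an isotropic scaling limit.
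\end{abstract}

{\small \noi {\it Keywords:} scaling transition; long-range dependence; fractional Brownian sheet; shear invariance; associated random field; Ising model}

\section{Introduction}

Let $X=\{X(t);t\in\Z^\nu\}$, $\nu\ge2$, be a stationary random field (RF), extended to $\R^\nu$ by $X(t):=X(\lceil t\rceil)$. Take exponents $\gamma\in\R^\nu_+$ and an orthogonal matrix $Q$ with columns $q_1,\dots,q_\nu$. Put $D_\la:={\rm diag}(\la^{\gamma_1},\dots,\la^{\gamma_\nu})$ and
\begin{equation}\label{S}
S_{\la,Q}(x):=\int_{QD_\la(0,x]}X(t)\,\d t,\qquad x\in\bar\R^\nu_+ .
\end{equation}
This is the sum of $X$ over a rectangle whose $i$th side has direction $q_i$ and length $\la^{\gamma_i}x_i$. A boundary cell is counted with the fraction of its volume that lies inside. We study the limits
\begin{equation}\label{lim}
A(\la)^{-1}S_{\la,Q}(x)\ \limfdd\ V(x),\qquad \la\to\infty,
\end{equation}
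and call them {\it completely unbalanced} when the $\gamma_i$ are distinct. For $\nu=2$ and $Q=I$, Puplinskait\.e and Surgailis \cite{ps15,ps16} say that $X$ exhibits {\it scaling transition} if the limit is one RF $V_+$ for all $\gamma_2/\gamma_1$ above some $\gamma_0$, and another RF $V_-$, not a multiple of $V_+$, for all $\gamma_2/\gamma_1$ below $\gamma_0$.

In \cite{ps15} the transition was proved for a class of long-range dependent (LRD) Gaussian RFs. There $V_\pm$ are fractional Brownian sheets with one Hurst index equal to $1/2$ or $1$, so their increments are independent, or else invariant, along one axis. The same structure reappeared for Appell polynomials of linear RFs \cite{pils17} and for linear RFs with an oblique dependence axis \cite{pils21}. In higher dimensions it reappeared in \cite{bdw,sur19}, with all indices but one in $\{1/2,1\}$. Further models are treated in \cite{sur23,lmnp}. Each of these works computes the limits from an explicit form of the model, and their common outcome led to the expectation that scaling transition is a general feature of spatial dependence \cite{pils17}. On the other hand, the Gaussian RFs with spectral density of product form in \cite{ps15} have no transition, and both Hurst indices of their limit are arbitrary in $(1/2,1)$; see also \cite{dam}. General theorems of Lamperti type \cite{lam,dav} give self-similarity, but do not single out the values $1/2$ and $1$.

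The present paper shows that the expectation is correct for a generic orientation $Q$. Order the exponents as $\gamma_1>\dots>\gamma_\nu$. The first main result, Theorem \ref{rigid}, concerns an arbitrary stationary RF with finite variance. For almost every $Q$, and for all but countably many $Q$ if $\nu=2$, any limit in \eqref{lim} has the covariance of a sum of independent fractional Brownian sheets with Hurst vectors
\begin{equation}\label{pattern}
\cH_j(H):=(\underbrace{1/2,\dots,1/2}_{j-1},\,H,\,\underbrace{1,\dots,1}_{\nu-j}),\qquad 1\le j\le\nu .
\end{equation}
It follows that the limit must change when the order of the exponents is reversed, unless it has the covariance of white noise or of a constant field (Corollary \ref{forced}).

The reason is geometric. Let $\nu=2$. In rescaled coordinates, a rotation of the rectangle by the vanishing angle $s\la^{\gamma_2-\gamma_1}$ becomes the shear $(x_1,x_2)\mapsto(x_1,x_2+sx_1)$. At a typical $Q$ the limit cannot react to a vanishing change of $Q$, so it is shear invariant. A shear invariant spectral measure has two parts. One is Lebesgue measure in $u_1$, which gives the index $1/2$. The other is carried by the line $u_2=0$, which gives the index $1$.

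The second main result, Theorem \ref{exist}, derives the existence of the unbalanced limits from the behavior of $X$ under ordinary isotropic scaling. Suppose the variance of the sum over a cube of side $\la$ is regularly varying with index $2\nu-a$. Then the Hurst vector for a randomly oriented rectangle is determined by $a$ alone. We prove this in three cases: for any RF with an isotropic limit and $a<1$; for any associated RF with an isotropic limit and $a\notin\{1,\dots,\nu-1\}$; and for Gaussian RFs with regularly varying spectral density of arbitrary angular form. In the second case the unbalanced limits are Gaussian when $a>1$, even if the isotropic limit is not. If the covariance of $X$ is regularly varying pointwise, the first two cases hold for every $Q$ (Proposition \ref{every}). In particular, the critical planar Ising model exhibits scaling transition in the original sense of \cite{ps15}.

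The closest earlier result is that of Pilipauskait\.e and Surgailis \cite{pils21}, who found for a parametric class of linear RFs on $\Z^2$ that an oblique dependence axis moves the transition to $\gamma_0=1$. Our proof of shear invariance is modeled on the translation invariance of tangent measures \cite{pre} and tangent fields \cite{fal}, and on Mautner's argument \cite{mau}. The countability step resembles \cite{bag}. Averaging over rotations is the method of the projection theorems \cite{kau} and of \cite{bct}. The central limit step for associated RFs is Newman's blocking argument \cite{new}.

Some questions remain open. Theorem \ref{rigid} says nothing about a prescribed orientation, and the axes of an anisotropic model may well be exceptional. The convergence in Theorem \ref{exist} is in measure with respect to $Q$, not almost everywhere. We do not treat ties among the $\gamma_i$, nor non-Gaussian RFs with $a\in\{1,\dots,\nu-1\}$.

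\medskip

{\it Notation.} $\R_+:=(0,\infty)$, $\bar\R_+:=[0,\infty)$, $(0,x]:=\prod_i(0,x_i]$, $\1_x:=\1_{(0,x]}$ and $\Pi^\nu:=(-\pi,\pi]^\nu$. Haar probability on $O(\nu)$ is $\d Q$. We put $\cD:=C_c^\infty(\R^\nu)$, $\hat\phi(u):=\int \e^{\i\langle u,z\rangle}\phi(z)\d z$ and $e_s(v):=\int_0^s\e^{\i vt}\d t$. We fix a probability density $\theta\in\cD$ supported in $\R^\nu_+\cap\{|z|<1\}$ and set $\theta_\vep:=\vep^{-\nu}\theta(\cdot/\vep)$. Positive constants $C,c$ may change from line to line. Slowly varying functions are bounded away from $0$ and $\infty$ on bounded subsets of $[1,\infty)$, and Potter's bounds \cite[Thm.\,1.5.6]{bgt} are used for them.

\section{Scaling limits of RFs on $\Z^\nu$}

\begin{defn}\label{def1}{\rm A mean-square continuous RF $V\not\equiv0$ on $\bar\R^\nu_+$ is a {\it scaling limit of $X$ at $(\gamma,Q)$} if \eqref{lim} holds for some $A(\la)>0$, and $\limsup_{\la\to\infty}\sup_{|x|\le R}A(\la)^{-2}\E S_{\la,Q}(x)^2<\infty$ for every $R$.}
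\end{defn}

Write $V(K)$ for the increment of $V$ over a rectangle $K$. As in \cite{ps15}, $V$ has {\it independent increments in direction $i$} if $V(K)$ and $V(K')$ are independent whenever a hyperplane $x_i={\rm const}$ separates $K$ from $K'$. It has {\it invariant increments in direction $i$} if $V(K)$ is a.s.\ unchanged when $K$ is shifted along the $i$th axis.

\begin{ex}{\rm The {\it fractional Brownian sheet} $B_\cH$, $\cH=(H_1,\dots,H_\nu)\in(0,1]^\nu$, is the centered Gaussian RF with covariance
$$
\Gamma_\cH(x,y):=\prod_{i=1}^\nu\tfrac12\big(x_i^{2H_i}+y_i^{2H_i}-|x_i-y_i|^{2H_i}\big).
$$
Its increments in direction $i$ are independent if $H_i=1/2$ and invariant if $H_i=1$. The $i$th factor is a multiple of $\int e_{x_i}(v)\overline{e_{y_i}(v)}\,G_i(\d v)$, where $G_i(\d v)=|v|^{1-2H_i}\d v$ for $H_i<1$ and $G_i=\delta_0$ for $H_i=1$.}
\end{ex}

Shears do not preserve rectangles, so we also use smooth test functions, as in \cite{dob}. Put $X(w):=\int w(t)X(t)\d t$, and $X_M(\phi):=X(\phi\circ M^{-1})$ for an invertible matrix $M$. Then $X_{MM'}(\phi)=X_M(\phi\circ M'^{-1})$. For a random linear functional $Y$ on $\cD$ put $Y^M(\phi):=Y(\phi\circ M^{-1})$.

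\begin{defn}\label{def2}{\rm A random linear functional $Y\not\equiv0$ on $\cD$ is a {\it generalized scaling limit of $X$ at $(\gamma,Q)$} if $A(\la)^{-1}X_{QD_\la}(\phi)\limd Y(\phi)$ for some $A(\la)>0$ and all $\phi\in\cD$.}
\end{defn}

By linearity, the laws of the single variables $Y(\phi)$ determine the law of $Y$. We use {\it convergence of types} in the following form. If $Z_k\limd Z\not\equiv0$ and $c_kZ_k\limd Z'\not\equiv0$ with $c_k>0$, then $c_k\to c\in(0,\infty)$ and $Z'\eqd cZ$.

\begin{proposition}\label{basic}
(i) Let $Y$ be a generalized scaling limit at $(\gamma,Q)$. If $\phi_\la\to\phi$ in $\cD$, then $A(\la)^{-1}X_{QD_\la}(\phi_\la)\limd Y(\phi)$. Moreover $Y$ is continuous in probability and stationary, and there is $H\in\R$ with
\begin{equation}\label{ss}
Y^{D_\mu}\eqd\mu^HY,\qquad \mu>0.
\end{equation}
(ii) A scaling limit $V$ at $(\gamma,Q)$ determines a generalized scaling limit $Y$ at $(\gamma,Q)$ with finite variance. The spectral measure $G$ of $Y$ satisfies
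\begin{equation}\label{VG}
\E V(x)V(y)=\int\hat\1_x(u)\overline{\hat\1_y(u)}\,G(\d u).
\end{equation}
\end{proposition}

\noi{\it Proof.} (i) Let $\la_k\to\infty$. On test functions supported in a fixed ball, the linear maps $\phi\mapsto A(\la_k)^{-1}X_{QD_{\la_k}}(\phi)$ are continuous and pointwise bounded in probability. By the Banach--Steinhaus theorem \cite[Thm.\,2.6]{rud} they are equicontinuous. This gives the first claim and the continuity of $Y$. The law of $X_{QD_\la}$ is invariant under shifts by $(QD_\la)^{-1}\Z^\nu$, and every vector is a limit of such shifts, so $Y$ is stationary. Since $D_{\la\mu}=D_\la D_\mu$, convergence of types gives $Y^{D_\mu}\eqd c(\mu)Y$. The function $c$ is multiplicative and continuous, hence a power.

(ii) Let $\phi\in\cD$ be supported in $\R^\nu_+$ and put $\psi:=(-1)^\nu\partial_1\cdots\partial_\nu\phi$. Then $X_{QD_\la}(\phi)=\int\psi(x)S_{\la,Q}(x)\d x$. Replace the integral by its Monte Carlo approximation with $k$ independent uniform points. After division by $A(\la)$ the mean-square error is $O(1/k)$, uniformly in large $\la$, and the same holds for $\int\psi V$. Hence \eqref{lim} gives $A(\la)^{-1}X_{QD_\la}(\phi)\limd\int\psi V$.

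For general $\phi$, choose $z$ such that $\phi(\cdot-z)$ is supported in $\R^\nu_+$, and choose $z_\la\in(QD_\la)^{-1}\Z^\nu$ tending to $z$. Shifting $\phi$ by $z_\la$ does not change the law. Replacing $z_\la$ by $z$ causes an error that vanishes in mean square, by the variance bound in Definition \ref{def1}. So $Y$ exists and is mean-square continuous on $\cD$. By the Bochner--Schwartz theorem, $\E Y(\phi)Y(\phi')=\int\hat\phi\,\overline{\hat\phi'}\,\d G$ for a unique symmetric tempered measure $G$.

Finally, $Y(\1_x*\theta_\vep)$ is distributed, jointly in $x$, as $\int\theta_\vep(z)V((z,z+x])\d z$, which tends to $V(x)$ in mean square. Thus $Y\not\equiv0$, and $\int|\hat\1_x|^2\d G<\infty$ by Fatou's lemma. Dominated convergence gives \eqref{VG}. \hfill$\Box$

\medskip

Recall that $X$ is {\it associated} if any two bounded coordinatewise increasing functions of finitely many $X(t)$ are nonnegatively correlated. Association passes to nonnegative linear combinations and to limits in distribution. Let $\zeta_s$ be finitely many associated variables with finite variance, and put $T_m:=\sum_sw_{ms}\zeta_s$ and $\bar T_m:=\sum_s|w_{ms}|\zeta_s$. Newman's inequality (\cite{new}, \cite[Sec.\,1.5]{bs}) states that
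\begin{equation}\label{newman}
\Big|\E\e^{\i\sum_mT_m}-\prod_m\E\e^{\i T_m}\Big|\le4\sum_{m\ne m'}{\rm Cov}(\bar T_m,\bar T_{m'}).
\end{equation}

\section{Main results}

Unless stated otherwise, $\gamma_1>\dots>\gamma_\nu>0$. Other orders are obtained by permuting the columns of $Q$. We first describe the possible limits, and then prove their existence.

\begin{theorem}\label{rigid}
Let $X$ be a stationary RF on $\Z^\nu$ with zero mean and finite variance. There is a set ${\cal E}={\cal E}(\gamma)\subset O(\nu)$ of Haar measure zero, at most countable if $\nu=2$, with the following property. If $Q\notin{\cal E}$ and $V$ is a scaling limit of $X$ at $(\gamma,Q)$, then
\begin{equation}\label{cov}
\E V(x)V(y)=\sum_{j=1}^\nu c_j\,\Gamma_{\cH_j(H_j)}(x,y),
\end{equation}
where $c_j\ge0$, $0<H_j\le1$, and $\langle\gamma,\cH_j(H_j)\rangle$ has the same value for all $j$ with $c_j>0$. Moreover:

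\smallskip
\noi (i) If $X$ is Gaussian, then $V\eqd\sum_j\sqrt{c_j}\,B_{\cH_j(H_j)}$ with independent summands.

\smallskip
\noi (ii) If $X$ is associated, then \eqref{cov} has a single term $j$, and $H_j\ge1/2$. The increments of $V$ are independent in each direction $i<j$ and invariant in each direction $i>j$.
\end{theorem}

The theorem rests on the following lemma, which needs no moment assumption. Its proof is in sec.\,4.

\begin{lemma}\label{shear}
Let $X$ be any stationary RF on $\Z^\nu$. There is a set ${\cal E}\subset O(\nu)$ of Haar measure zero, at most countable if $\nu=2$, such that for $Q\notin{\cal E}$ every generalized scaling limit $Y$ at $(\gamma,Q)$ satisfies $Y^N\eqd Y$ for all lower triangular matrices $N$ with unit diagonal.
\end{lemma}

\noi{\it Proof of Theorem \ref{rigid}.} Take ${\cal E}$ from Lemma \ref{shear}, and $Y,G,H$ from Proposition \ref{basic}. The Fourier transform of $\phi\circ N^{-1}$ is $\hat\phi(N^\top u)$, so $G$ is invariant under all the maps $N^\top$. Split $\R^\nu\setminus\{0\}$ into the invariant sets
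$$
\Omega_j:=\{u:\ u_j\ne0,\ u_{j+1}=\dots=u_\nu=0\},\qquad 1\le j\le\nu .
$$
Put $u':=(u_1,\dots,u_{j-1})$. On $\Omega_j$ the maps $N^\top$ include $u'\mapsto u'+u_js$ for every $s\in\R^{j-1}$. In the coordinates $(u'/u_j,u_j)$ these are all the translations of the first argument. By uniqueness of Lebesgue measure,
$$
G|_{\Omega_j}=\d u'\otimes G_j(\d u_j)\otimes\delta_0(\d u_{j+1}\cdots\d u_\nu),
$$
where $G_j$ is a symmetric Radon measure on $\R\setminus\{0\}$.

Put $|\gamma|:=\sum_i\gamma_i$. Relation \eqref{ss} means that $G(D_\mu^{-1}\,\cdot)=\mu^{2H-2|\gamma|}G$. Define $H_j$ by $\langle\gamma,\cH_j(H_j)\rangle=H$. Then $G_j(\mu^{-\gamma_j}\,\cdot)=\mu^{-\gamma_j(2-2H_j)}G_j$, and so $G_j$ is a multiple of $|u_j|^{1-2H_j}\d u_j$. The integral \eqref{VG} is finite, so $G_j=0$ unless $0<H_j<1$. An atom of $G$ at the origin is possible only if $H=|\gamma|$. In that case all $G_j$ vanish, and the atom gives the term $j=1$, $H_1=1$. Now \eqref{cov} follows from \eqref{VG}. The variance bound gives $\E V=0$, and (i) follows.

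For (ii), the increments of $V$ are associated. Let $j$ be the smallest index with $c_j>0$. Two unit cubes adjacent in direction $j$ have increments with covariance $c_j(2^{2H_j-1}-1)$, because the terms $k>j$ contribute zero. Hence $H_j\ge1/2$. If also $c_k>0$ for some $k>j$, then $H_k<1$ and
$$
\gamma_j(H_j-\tfrac12)=-\tfrac12\sum_{j<i<k}\gamma_i-\gamma_k(1-H_k)<0,
$$
a contradiction. So there is one term. Its covariance shows that increments are invariant in directions $i>j$ and uncorrelated in directions $i<j$. Uncorrelated associated variables are independent by \eqref{newman}. \hfill$\Box$

\begin{corollary}\label{forced}
Let $X$ be as in Theorem \ref{rigid}, and let $0<\gamma'_1<\dots<\gamma'_\nu$. For all $Q$ outside a null set, at most countable if $\nu=2$, the following holds. If $X$ has scaling limits at $(\gamma,Q)$ and $(\gamma',Q)$ which agree up to a constant factor, then their covariance is a multiple of $\Gamma_{(1/2,\dots,1/2)}$ or of $\Gamma_{(1,\dots,1)}$.
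\end{corollary}

\noi{\it Proof.} Apply Lemma \ref{shear} to both orders. Then $G$ is invariant under upper and lower triangular matrices with unit diagonal, hence under $SL_\nu(\R)$. So $G=c\,\d u+c'\delta_0$. These two measures scale differently under $D_\mu$, so \eqref{ss} forces $cc'=0$. \hfill$\Box$

\begin{ex}\label{dense}{\rm {\it The exceptional set can be countably infinite and dense.} Let $\nu=2$, $n_i:=\la^{\gamma_i}$ and $X(t):=\sum_p\epsilon_p\xi_p(\langle t,p\rangle)$. Here $p$ runs over the primitive vectors of $\Z^2$ up to sign, $\epsilon_p>0$, and the $\xi_p(k)$ are independent standard normal variables. The set $\{t:\langle\lceil t\rceil,p\rangle=k\}$ lies in a strip of bounded width perpendicular to $p$ and is periodic along it. If $q_1\perp p$, the $p$th term of $S_{\la,Q}/(n_1n_2^{1/2})$ therefore tends to a nonzero multiple of $B_{(1,1/2)}$. Otherwise the $p$th term of $S_{\la,Q}$ has variance at most $C_{p,Q}\,\epsilon_p^2n_1n_2^2$. Choose the $\epsilon_p$ so small that $\sum_p\epsilon_p^2<\infty$ and $\sum_pC_{p,Q}\epsilon_p^2<\infty$ for each of the countably many $Q$ whose first column has rational direction. For all these $Q$ the limit is a multiple of $B_{(1,1/2)}$, which is not of the form \eqref{cov}.}
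\end{ex}

\begin{ex}\label{two}{\rm {\it Two terms can occur in \eqref{cov}.} Let $\nu=2$ and $X(t):=\xi(t_1)+\zeta(t)$, where $\xi$ is fractional Gaussian noise with index $H<1/2$ and $\zeta$ is an independent Gaussian white noise. Let $q_1$ have nonzero first coordinate. Integrating first along $q_1$ shows that the $\xi$-part of $S_{\la,Q}/(n_1^Hn_2)$ tends to a multiple of $B_{(H,1)}$. The $\zeta$-part of $S_{\la,Q}/(n_1n_2)^{1/2}$ tends to $B_{(1/2,1/2)}$. The first part dominates when $1-2H<\gamma_2/\gamma_1<1$, and both survive when $\gamma_2/\gamma_1=1-2H$.}
\end{ex}

Next we turn to existence. Let $\E X(t)=0$ and $r(t):=\E X(0)X(t)=\int_{\Pi^\nu}\e^{\i\langle t,u\rangle}F(\d u)$. Fix $0<a<\nu+1$ and a slowly varying function $L$. We use two forms of isotropic regularity.

\medskip
\noi{\bf (I)} With $A_0(\la):=\la^{\nu-a/2}L(\la)^{1/2}$, there is $Y_0\not\equiv0$ such that $A_0(\la)^{-1}X_{\la I}(\phi)$ converges to $Y_0(\phi)$ in distribution, together with its second moment, for every $\phi\in\cD$.

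\smallskip
\noi{\bf (II)} $F$ has a density $f$, and $h_\la(v):=\la^{a-\nu}f(v/\la)/L(\la)$ converges in $L^1_{\rm loc}(\R^\nu)$ to some $h\ne0$.
\medskip

In (II) we take a version of $h$ that is even and homogeneous of degree $a-\nu$. Define
\begin{equation}\label{jH}
j:=\min(\lfloor a\rfloor+1,\nu),\qquad \cH:=\cH_j\Big(\frac{j+1-a}2\Big),\qquad n_i:=\la^{\gamma_i},\qquad n:=n_j .
\end{equation}
Call $a$ {\it critical} if $a\in\{1,\dots,\nu-1\}$, that is, if $a=j-1$. The normalization is
\begin{equation}\label{A}
A(\la):=\la^{\langle\gamma,\cH\rangle}L_*^{1/2},\qquad
L_*:=\begin{cases}L(n),& a\text{ not critical},\\ \int_{n_j}^{n_{j-1}}L(s)\,\d s/s,& a\text{ critical}.\end{cases}
\end{equation}
We say that $A(\la)^{-1}S_{\la,Q}\to V_Q$ {\it in measure} if each finite-dimensional characteristic function, at each argument, converges in $L^1(\d Q)$. This implies convergence in distribution for a rectangle with an independent uniformly distributed orientation, jointly with that orientation.

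\begin{theorem}\label{exist}
In each of the following cases $A(\la)^{-1}S_{\la,Q}\to V_Q$ in measure. The RF $V_Q$ has covariance $c(Q)^2\Gamma_\cH$ and is the same for all $\gamma_1>\dots>\gamma_\nu>0$.

\smallskip
\noi (i) $X$ satisfies (I) with $a<1$. Then $c(Q)>0$ a.e.\ and $V_Q(x)=x_2\cdots x_\nu Z_Q(x_1)$, where $Z_Q$ is the integral of $Y_0$ along the line spanned by $q_1$:
\begin{equation}\label{Z}
Z_Q(x_1):=\lim_{\vep\to0}\int_0^{x_1}Y_0(\theta_\vep(\cdot-sq_1))\,\d s\qquad\text{in mean square}.
\end{equation}
(ii) $X$ is associated and satisfies (I) with a noncritical $a\in(1,\nu]$. Then $c(Q)>0$ a.e.\ and $V_Q=c(Q)B_\cH$.

\smallskip
\noi (iii) $X$ is Gaussian and satisfies (II). Then $V_Q=c(Q)B_\cH$, and $c(Q)>0$ a.e.\ if $h>0$ a.e.
\end{theorem}

\begin{rem}{\rm For $\nu=2$ and $a\ne2$, exchanging the two sides changes the Hurst vector. So there is a scaling transition at $\gamma_0=1$ whenever the constants are positive. This covers the densities $f(u)=g(u)|u_1|^{-2d_1}|u_2|^{-2d_2}$ of \cite{ps15}, which have no transition for $Q=I$. For them $a=2-2d$ with $d:=d_1+d_2$, and $\cH=(1/2,1/2+d)$ if $d\le1/2$, while $\cH=(d,1)$ if $d>1/2$. The RF of Example \ref{two} satisfies (I) with $a=2-2H>1$ but has a different limit. Thus for $a>1$ some assumption beyond (I) is necessary.}
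\end{rem}

We need a spectral bound. Let $\tilde F$ be the $2\pi$-periodic extension of $F$ to $\R^\nu$. For bounded compactly supported $w$ we have $\E X(w)^2=\int|W|^2\d F$, where $W(u):=\int w(t)\e^{\i\langle\lceil t\rceil,u\rangle}\d t$. Expanding the periodic function $t\mapsto\e^{\i\langle\lceil t\rceil-t,u\rangle}$ in a Fourier series gives
$$
W(u)=\sum_{k\in\Z^\nu}b_k(u)\hat w(u+2\pi k),\qquad \sum_k|b_k(u)|^2=1,\qquad \lim_{u\to0}b_0(u)=1 .
$$
By the Cauchy--Schwarz inequality, for every Borel set $\cA\subset\Pi^\nu$, possibly empty,
\begin{equation}\label{alias}
\int_{\Pi^\nu}|W-\1_\cA b_0\hat w|^2\,\d F\ \le\ \int_{\R^\nu\setminus\cA}|\hat w|^2\,\d\tilde F .
\end{equation}
The next lemma, proved in sec.\,5, locates the frequencies that matter. Put $\cA_K:=\{1/K\le n|u|<K\}$ for noncritical $a$, and $\cA_K:=\{Kn_j\le1/|u|\le n_{j-1}/K\}$ for critical $a$.

\begin{lemma}\label{aver}
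Let $F(\{|u|\le1/s\})\le Cs^{-a}L(s)$ for $s\ge1$. Fix $x\in\R^\nu_+$ and let $w$ be the indicator of $QD_\la(0,x]$. Then
\begin{equation}\label{pt}
\int|\hat w(u)|^2\,\d Q\le C\prod_{i\le\nu}n_i^2\prod_{i<j}(n_i|u|)^{-1}.
\end{equation}
The measures $\mu_\la(\d u):=A(\la)^{-2}\big(\int|\hat w(u)|^2\d Q\big)\tilde F(\d u)$ satisfy
\begin{equation}\label{conc}
\limsup_{\la\to\infty}\mu_\la(\R^\nu)<\infty,\qquad \lim_{K\to\infty}\limsup_{\la\to\infty}\mu_\la(\R^\nu\setminus\cA_K)=0 .
\end{equation}
\end{lemma}

\noi{\it Proof of Theorem \ref{exist}.} The hypothesis of Lemma \ref{aver} is immediate under (II). Under (I), take $w=\phi(\cdot/s)$, where $\phi\in\cD$ is a probability density supported in $\{|z|\le1/2\}$. Then ${\rm Re}\,W(u)\ge s^\nu\cos1$ for $|u|\le1/s$ and large $s$, and the hypothesis follows from the convergence of second moments.

\smallskip
{\it Step 1: smoothing in cases (i) and (ii).} For $w$ as in Lemma \ref{aver} and $0<\vep\le1$, put $S^\vep_{\la,Q}(x):=X(w*\theta_{\vep n})$. Since $|1-\hat\theta(\vep nu)|\le\min(2,\vep n|u|)$, relations \eqref{alias} with $\cA=\emptyset$ and \eqref{conc} give
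\begin{equation}\label{smooth}
\lim_{\vep\to0}\limsup_{\la\to\infty}\int A(\la)^{-2}\,\E\big(S_{\la,Q}(x)-S^\vep_{\la,Q}(x)\big)^2\,\d Q=0 .
\end{equation}
They also show that $\int A(\la)^{-2}\E S_{\la,Q}(x)^2\d Q$ and its analogue for $S^\vep_{\la,Q}$ are bounded, uniformly in $\vep$. Put $\ell_i:=n_i/n$ and $\ell:=\prod_{i<j}\ell_i$. Thus $\ell_i\to\infty$ for $i<j$ and $\ell_i\to0$ for $i>j$. Define
$$
\xi_\la(z):=A_0(n)^{-1}X_{nI}(\theta_\vep(\cdot-z)),\qquad \xi(z):=Y_0(\theta_\vep(\cdot-z)),\qquad \varrho_\vep(z):=\E\xi(0)\xi(z).
$$
Since $A(\la)=A_0(n)\,\ell^{1/2}\prod_{i>j}\ell_i$, we have
\begin{equation}\label{Seps}
A(\la)^{-1}S^\vep_{\la,Q}(x)=\ell^{-1/2}\prod_{i>j}\ell_i^{-1}\int_{\prod_i(0,\ell_ix_i]}\xi_\la(Qz)\,\d z .
\end{equation}
By the Banach--Steinhaus theorem, the maps $\phi\mapsto A_0(n)^{-1}X_{nI}(\phi)$ are equicontinuous in mean square along any sequence $n\to\infty$. Proposition \ref{basic}(i) does not use the order of the exponents, so it applies to $Y_0$. Hence $Y_0$ is stationary and self-similar with index $\nu-a/2$. Its spectral measure $F_0\neq0$ satisfies $F_0(s\,\cdot)=s^aF_0$, and
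\begin{equation}\label{rhoscale}
\varrho_\vep(sz)=s^{-a}\varrho_{\vep/s}(z),\qquad s>0 .
\end{equation}

{\it Step 2: case (i).} Here $j=1$ and $\ell=1$. The right side of \eqref{Seps} is $A_0(n)^{-1}X_{nI}(\psi_\la)$, where $\psi_\la$ tends in $\cD$ to $x_2\cdots x_\nu\int_0^{x_1}\theta_\vep(\cdot-sq_1)\d s$. So for every $Q$ it converges, in finite-dimensional distributions and with second moments, to $x_2\cdots x_\nu\int_0^{x_1}\xi(sq_1)\d s$. Put
$$
c(Q)^2:=\int|e_1(\langle u,q_1\rangle)|^2F_0(\d u).
$$
The average of the integrand over $Q$ is at most $C/(1+|u|)$, and $a<1$. Hence $c(Q)<\infty$ a.e. Also $c(Q)>0$, since $F_0$ charges every neighborhood of the origin. When $c(Q)<\infty$, the limit \eqref{Z} exists by dominated convergence in the spectral representation. It has stationary increments and variance $c(Q)^2x_1^{2-a}$. Together with \eqref{smooth}, this proves (i).

\smallskip
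{\it Step 3: covariances in case (ii).} Now $j\ge2$ and $r\ge0$. Fix $\vep$. The law of $\xi_\la$ is invariant under shifts by $n^{-1}\Z^\nu$. With (I) and equicontinuity, this gives two facts. First,
\begin{equation}\label{unif}
\E\xi_\la(y)\xi_\la(y+z)\to\varrho_\vep(z)\quad\text{uniformly in }y\in\R^\nu\text{ and locally uniformly in }z .
\end{equation}
Second, the variables $\xi_{\la_k}(z_k)^2$ are uniformly integrable for any $\la_k\to\infty$ and any $z_k\in\R^\nu$.

Write $z=(z',z'')$ with $z'\in\R^{j-1}$. In \eqref{Seps} we have $|z''|\le R$ for a constant $R$ depending on $x$. The variable $A_0(n)\xi_\la(z)$ is a combination of the $X(t)$, $|t/n-z|\le2$, with bounded nonnegative weights. So for $|y''|,|z''|\le R$,
\begin{equation}\label{dom}
0\le\E\xi_\la(Qy)\xi_\la(Qz)\le C\varrho^*_\la(z'-y'),\qquad
\varrho^*_\la(z'):=\frac{n^{a-\nu}}{L(n)}\sum_{t:\,|t/n-Q(z',0)|\le2R+4}r(t).
\end{equation}
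We claim that for some $\delta\in(0,1)$, all $K\ge0$ and all large $\la$,
\begin{equation}\label{tail}
\int\d Q\int_{|z'|\ge K}\varrho^*_\la(z')\,\d z'\le C(1+K)^{-\delta}.
\end{equation}
Choose $\delta$ with $2\delta\le a-j+1$. Apply (I) to a nonnegative $\phi$ that equals 1 on a large ball. Since $r\ge0$, we get $\sum_{|t|\le s}r(t)\le Cs^{\nu-a}L(s)$. By Potter's bounds,
$$
\frac{n^{a-\nu}}{L(n)}\sum_{|t|\le sn}r(t)\le Cs^{\nu-a+\delta},\qquad s\ge1 .
$$
A given $t$ enters $\varrho^*_\la(z')$ only for $z'$ in a set of bounded measure. It enters the inner integral of \eqref{tail} only if $|t|/n\ge K-2R-4$ and $t/n$ is within $2R+4$ of the span of $q_1,\dots,q_{j-1}$. The last event has Haar probability at most $C(1+|t|/n)^{j-1-\nu}$. So the dyadic range $|t|/n\asymp s$ contributes at most $Cs^{j-1-a+\delta}\le Cs^{-\delta}$, and \eqref{tail} follows.

In the covariance of \eqref{Seps}, use \eqref{unif} where $|z'-y'|\le K$, and use \eqref{dom} and \eqref{tail} elsewhere. Letting $\la\to\infty$ and then $K\to\infty$, we obtain in $L^1(\d Q)$
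\begin{equation}\label{coveps}
\frac{\E S^\vep_{\la,Q}(x)S^\vep_{\la,Q}(y)}{A(\la)^2}\to\prod_{i<j}(x_i\wedge y_i)\prod_{i>j}x_iy_i\cdot\frac{v^\vep_Q(x_j)+v^\vep_Q(y_j)-v^\vep_Q(|x_j-y_j|)}2,
\end{equation}
where
$$
v^\vep_Q(s):=\int_0^s\!\!\int_0^s\!\int_{\R^{j-1}}\varrho_\vep\big(Q(z',\sigma-\sigma',0)\big)\,\d z'\,\d\sigma\,\d\sigma' .
$$
By \eqref{smooth}, $v^\vep_Q(1)$ is Cauchy in $L^1(\d Q)$ as $\vep\to0$. Call its limit $c(Q)^2$. By \eqref{rhoscale}, $v^\vep_Q(s)=s^{j+1-a}v_Q^{\vep/s}(1)$. Hence the covariance of $A(\la)^{-1}S_{\la,Q}$ tends to $c(Q)^2\Gamma_\cH$ in $L^1(\d Q)$.

To see that $c(Q)>0$, use first $\varrho_\vep\ge0$, and then Minkowski's inequality and stationarity:
$$
v^\vep_Q(1)\ge\E\Big(\int_{[0,1]^j}\xi(Q(z,0))\d z\Big)^2\ge\E\Big(\int_{[0,1]^\nu}\xi(Qz)\d z\Big)^2 .
$$
By the spectral representation, the right side is at least $cF_0(\{|u|\le c\})>0$, uniformly in $\vep\le1$.

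\smallskip
{\it Step 4: normality in case (ii).} Let $T$ be a fixed linear combination of the variables \eqref{Seps} at finitely many points $x$. Then $T=\int w_\la(z)\xi_\la(Qz)\d z$, where $\int|w_\la(z',z'')|\d z''\le C\ell^{-1/2}$. The function $w_\la$ vanishes unless $|z''|\le R$ and $z'$ lies in a box of volume $O(\ell)$ whose sides tend to infinity.

Partition $\R^{j-1}$ into cubes of side $K^2$. Let $T_m$ be the part of $T$ with $z'$ in the $m$th cube, and let $\bar T_m$ be the same integral with $|w_\la|$. If $y'$ and $z'$ lie in different cubes, then either $|z'-y'|\ge K$, or $y'$ is within $K$ of the boundary of its cube. So for large $\la$, by \eqref{dom},
$$
\eta:=\sum_{m\ne m'}\E\bar T_m\bar T_{m'}\le\frac CK\int\varrho^*_\la(z')\d z'+C\int_{|z'|\ge K}\varrho^*_\la(z')\d z' .
$$
Thus $\int\eta\,\d Q\le CK^{-\delta}$ by \eqref{tail}. By \eqref{newman} and $r\ge0$,
$$
\Big|\E\e^{\i T}-\prod_m\E\e^{\i T_m}\Big|\le4\eta,\qquad \Big|\E T^2-\sum_m\E T_m^2\Big|\le\eta .
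$$
For fixed $K$ there are $O(\ell)$ nonzero $T_m$, and they are centered. Each $\ell^{1/2}|T_m|$ is at most a constant times an average of variables $|\xi_\la(z)|$, so the $\ell T_m^2$ are uniformly integrable. Lindeberg's argument gives $\prod_m\E\e^{\i T_m}-\exp(-\frac12\sum_m\E T_m^2)\to0$ for every $Q$. Letting $K\to\infty$, we get $\E\e^{\i T}-\exp(-\frac12\E T^2)\to0$ in $L^1(\d Q)$. With Step 3 and \eqref{smooth}, this proves (ii).

\smallskip
{\it Step 5: case (iii).} It suffices to prove that the covariances converge in $L^1(\d Q)$. Let $w,w'$ be the indicators of the rectangles for $x,y$. By \eqref{alias} and \eqref{conc}, the normalized covariance may be replaced by $A(\la)^{-2}\int_{\cA_K}|b_0|^2\hat w\,\overline{\hat w'}\,\d F$. The error in $L^1(\d Q)$ vanishes as $\la\to\infty$ and then $K\to\infty$.

Let $\Omega=\{\rho_1\le|v|<\rho_2\}$ with $0<\rho_1<\rho_2<\infty$. By the substitution $u=Qv/s$, the annulus $s^{-1}\Omega$ contributes $(s/n)^{j-1-a}L(s)L_*^{-1}J_s(Q)$ to this expression, where
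\begin{eqnarray*}
J_s(Q)&:=&\int_\Omega k_s(v)\,|b_0(Qv/s)|^2h_s(Qv)\,\d v,\\
k_s(v)&:=&\prod_{i<j}\frac{n_i}s\ \prod_{i\le\nu}e_{x_i}(n_iv_i/s)\,\overline{e_{y_i}(n_iv_i/s)} .
\end{eqnarray*}
Suppose that $\la,s\to\infty$, that $n_i/s\to\infty$ for $i<j$, and that $n_j/s\to\tau\in\{0,1\}$. We claim that $J_s$ converges in $L^1(\d Q)$ to
\begin{equation}\label{J}
\prod_{i<j}2\pi(x_i\wedge y_i)\prod_{i>j}x_iy_i\int_{(0,v'')\in\Omega}e_{x_j}(\tau v_j)\overline{e_{y_j}(\tau v_j)}\,h(Q(0,v''))\,\d v'',
\end{equation}
where $v''=(v_j,\dots,v_\nu)$.

Indeed, by \eqref{pt} and the Cauchy--Schwarz inequality, the maps $g\mapsto\int_\Omega k_s(v)g(Qv)\d v$ are uniformly bounded from $L^1(\Omega)$ to $L^1(\d Q)$. The map given by \eqref{J}, with $g$ in place of $h$, is also bounded, because the rotation average of Lebesgue measure on the subspace $\{(0,v'')\}$ is $C|v|^{1-j}\d v$. For $i<j$, the $i$th factor of $k_s$ is an approximate identity of mass $\int e_{x_i}\overline{e_{y_i}}=2\pi(x_i\wedge y_i)$. So for continuous $g$ with compact support inside $\Omega$, the convergence holds boundedly for every $Q$. Such $g$ are dense in $L^1(\Omega)$, and $|b_0(\cdot/s)|^2h_s\to h$ in $L^1(\Omega)$. This proves the claim.

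If $a$ is not critical, take $s=n$ and $\Omega=\{1/K\le|v|<K\}$, and let $K\to\infty$. The integral \eqref{J} over all $v''$ converges absolutely for a.e.\ $Q$, by \eqref{conc} and monotone convergence in the case $x=y$. Since $h$ is even and homogeneous, its integral over $v_{j+1},\dots,v_\nu$ is a multiple of $|v_j|^{a-j}$. So the limit is $c(Q)^2\Gamma_\cH$, with
$$
c(Q)^2=(2\pi)^{j-1}\int_\R|e_1(v)|^2|v|^{a-j}\d v\int_{\R^{\nu-j}}h(Q(0,1,z))\,\d z .
$$
For $j=\nu$ the last integral means $h(q_\nu)$.

If $a$ is critical, take $\Omega=\{1\le|v|<2\}$ and sum over those $s=2^k$ for which $s^{-1}\Omega\subset\cA_K$. These annuli cover $\cA_{2K}$. By the claim with $\tau=0$, all these $J_s$ are uniformly close in $L^1(\d Q)$ to $(\log2)\,c(Q)^2\Gamma_\cH(x,y)$ when $K$ is large. Here
$$
c(Q)^2=(2\pi)^{j-1}\int_{|\omega|=1}h(Q(0,\omega))\,\d\omega,
$$
the integral being over the unit sphere of $\R^{\nu-j+1}$. By slow variation, $(\log2)\sum_sL(s)/L_*\to1$. This gives the same conclusion. In both cases $c(Q)>0$ a.e.\ if $h>0$ a.e. \hfill$\Box$

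\medskip

Under a pointwise condition on the covariance there are no exceptional orientations.

\begin{proposition}\label{every}
In case (i) or (ii) of Theorem \ref{exist}, let $a<\nu$ and
\begin{equation}\label{rv}
r(t)=|t|^{-a}L(|t|)\big(\beta(t/|t|)+o(1)\big),\qquad |t|\to\infty,
\end{equation}
with $\beta$ continuous. Then $A(\la)^{-1}S_{\la,Q}\limfdd V_Q$ and $0<c(Q)<\infty$ for every $Q$. In particular, for $\nu=2$ the RF $X$ exhibits scaling transition at $\gamma_0=1$.
\end{proposition}

\noi{\it Proof.} In Steps 1--4, averaging over $Q$ was used only for \eqref{smooth}, for \eqref{tail} and for the boundedness of the variances. In Step 2 that boundedness gives $c(Q)<\infty$, by Fatou's lemma. We verify these three points for fixed $Q$.

Choose $\delta>0$ with $j-1<a-2\delta$ and $a+2\delta<j$. Put $r_n(y,z):=n^a\,\E X(nQy)X(nQz)/L(n)$. By \eqref{rv} and Potter's bounds,
\begin{equation}\label{rn}
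|r_n(y,z)|\le C\max\big(|y-z|^{-a-\delta},|y-z|^{-a+\delta}\big).
\end{equation}
Also $r_n(y,z)\to\varrho_0(z-y):=|z-y|^{-a}\beta(Q(z-y)/|z-y|)$, uniformly while $|y-z|$ stays in a compact subset of $(0,\infty)$. The same bounds give $\varrho^*_\la(z')\le C(1+|z'|)^{-a+\delta}$, which implies \eqref{tail}.

Let $m$ be Lebesgue measure on $\prod_i(0,\ell_ix_i]$ divided by $\prod_{i>j}\ell_i$, and let $m^\vep:=m*(\theta_\vep\circ Q)$. The normalized mean square in \eqref{smooth} equals $\ell^{-1}\iint r_n\,\d(m-m^\vep)\,\d(m-m^\vep)$. The measures $m,m^\vep$ have mass $O(\ell)$ and live where $z''$ is bounded. Their projections on the first $j$ coordinates have bounded densities. By \eqref{rn}, the pairs with $|y-z|\le2\kappa$ or $|y-z|\ge1/(2\kappa)$ therefore contribute $O(\kappa^\delta)$, uniformly in $\la$ and $\vep$. The same estimate shows that the variances are bounded.

For the remaining pairs, insert a continuous cutoff in $y-z$ and replace $r_n$ by $\varrho_0$, with error $o(1)$ as $\la\to\infty$. The resulting kernel is uniformly continuous with compact support, so its contribution tends to zero with $\vep$, uniformly in $\la$. Letting $\kappa\to0$ proves \eqref{smooth}. \hfill$\Box$

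\begin{ex}{\rm {\it The critical Ising model on $\Z^2$.} Let $X$ be its spin field. By \cite{cgn}, $\la^{-15/8}X_{\la I}(\phi)$ converges in distribution to the magnetization field $Y_0(\phi)$ for every $\phi\in\cD$. By \cite{chi}, $r(t)\sim C|t|^{-1/4}$. The inequality $\E X(w)^4\le3(\E X(|w|)^2)^2$ of \cite{leb} then gives convergence of second moments. So (I) and \eqref{rv} hold with $a=1/4$. By Proposition \ref{every}, the model exhibits scaling transition at $\gamma_0=1$ in every orientation. For $Q=I$ the unbalanced limits are $V_-(x)=x_2Z(x_1)$ and $V_+(x)=x_1Z(x_2)$. Here $Z$ is the integral of $Y_0$ along a coordinate axis, a self-similar process with index $7/8$.}
\end{ex}

\section{Proof of Lemma \ref{shear}}

Fix a lower triangular $N\ne I$ with unit diagonal. The off-diagonal entries of $D_\la ND_\la^{-1}$ are $N_{ik}\la^{\gamma_i-\gamma_k}$ with $i>k$, so $D_\la ND_\la^{-1}\to I$. By Gram--Schmidt orthogonalization, $D_\la ND_\la^{-1}=P_\la T_\la$, where $P_\la$ is orthogonal and $T_\la$ is upper triangular with positive diagonal. Both factors tend to $I$. Put $B_\la:=D_\la^{-1}T_\la D_\la$. Its entries are $(T_\la)_{ik}\la^{\gamma_k-\gamma_i}$ with $i\le k$, so $B_\la\to I$ as well. Since $P_\la D_\la=D_\la NB_\la^{-1}$,
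$$
X_{QP_\la D_\la}(\phi)=X_{QD_\la}(\phi\circ B_\la N^{-1}).
$$
If $Y$ is a generalized scaling limit at $(\gamma,Q)$, Proposition \ref{basic}(i) therefore gives
\begin{equation}\label{rot}
A(\la)^{-1}X_{QP_\la D_\la}(\phi)\ \limd\ Y^N(\phi),\qquad\phi\in\cD .
\end{equation}
We show that for typical $Q$ the same functionals, suitably normalized, also approach $Y$.

Choose $\phi_1,\phi_2,\ldots\in\cD$ such that every test function is the limit in $\cD$ of a subsequence. For a random functional $Z$, let $\chi(Z)$ be the sequence of the laws of $Z(\phi_1),Z(\phi_2),\dots$. It is a point of the separable metric space ${\cal P}(\R)^\N$, with the product of the weak topologies. If $Z$ is linear and continuous in probability, $\chi(Z)$ determines its law. For $U$ in a fixed countable base of this space and $l\in\N$, put
$$
E_{U,l}:=\big\{Q\in O(\nu):\ \text{for every }\la\ge l\text{ there is }A>0\text{ with }\chi(A^{-1}X_{QD_\la})\in U\big\}.
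$$
The set of pairs $(Q,\la)$ for which such an $A$ exists is open, because $X_M(\phi)$ is continuous in $M$. So the complement of $E_{U,l}$ is the projection of a closed subset of $O(\nu)\times[l,\infty)$. It is $\sigma$-compact, and $E_{U,l}$ is a Borel set.

Call a point $Q$ of $E=E_{U,l}$ {\it recurrent} if $QP_\la\in E$ for arbitrarily large $\la$. The nonrecurrent points form a null set. Indeed, each of them belongs, for some $k_0$, to $\bigcap_{k\ge k_0}(E\setminus EP_k^{-1})$. The measure of $E\setminus EP_k^{-1}$ tends to zero, since $P_k\to I$ and translation is continuous in $L^1(\d Q)$.

If $\nu=2$, the nonrecurrent points are at most countable. In this case $O(2)$ consists of two circles, and $P_\la$ is the rotation by the angle $\arctan(N_{21}\la^{\gamma_2-\gamma_1})$. This angle is continuous in $\la$, has constant sign and tends to zero. So a nonrecurrent point of $E$ is the endpoint of an open arc disjoint from $E$. A subset of a circle has at most countably many such points.

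Let ${\cal E}$ be the union of the sets of nonrecurrent points over all $U$ and $l$, and over all $N\ne I$ with rational entries. It is null, and at most countable if $\nu=2$.

Take $Q\notin{\cal E}$, a generalized scaling limit $Y$ at $(\gamma,Q)$, and a rational $N\ne I$. Choose base sets $U_k\ni\chi(Y)$ with diameters tending to zero. By Definition \ref{def2}, $Q\in E_{U_k,l_k}$ for some $l_k$. By recurrence there is $\la_k\ge\max(k,l_k)$ with $QP_{\la_k}\in E_{U_k,l_k}$. Hence there are $A_k>0$ such that
$$
\chi\big(A_k^{-1}X_{QP_{\la_k}D_{\la_k}}\big)\to\chi(Y).
$$
Compare this with \eqref{rot}. Neither $Y$ nor $Y^N$ vanishes on all the $\phi_k$. So convergence of types gives $Y^N\eqd cY$ for some $c\in(0,\infty)$.

It remains to show that $c=1$. We have $(Y^M)^{M'}=Y^{MM'}$, so \eqref{ss} yields $Y^{D_\mu ND_\mu^{-1}}\eqd cY$ for every $\mu>0$. As $\mu\to\infty$, the left side tends to $Y$, by continuity in probability. Thus $Y\eqd cY$, and $c=1$ because $Y\not\equiv0$. So $Y^N\eqd Y$ for all rational $N$, and by continuity for all $N$. \hfill$\Box$

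\section{Proof of Lemma \ref{aver}}

Put $\rho:=|u|$. The vector $\omega:=Q^\top u/\rho$ is uniformly distributed on the unit sphere, and
$$
|\hat w(u)|^2\le C\prod_in_i^2\,(1+n_i\rho|\omega_i|)^{-2}.
$$
Cover the sphere by the $\nu$ sets $\{|\omega_k|\ge\nu^{-1/2}\}$. On the $k$th set, $(1+n_k\rho|\omega_k|)^{-2}\le C(1+n_k\rho)^{-2}$. The other coordinates have a bounded joint density there, and $\int_{-1}^1(1+b|t|)^{-2}\d t\le2/(1+b)$. Since $n_k\ge n_\nu$, we obtain
\begin{equation}\label{g}
\int|\hat w(u)|^2\d Q\le C\,(1+n_\nu\rho)^{-1}\prod_in_i^2\,(1+n_i\rho)^{-1}.
\end{equation}
This implies \eqref{pt}. Note also that, by \eqref{jH} and \eqref{A},
$$
A(\la)^2=n^{j-1-a}L_*\prod_{i\le\nu}n_i^2\prod_{i<j}n_i^{-1}.
$$
Put $\sigma:=1$ if $j<\nu$ and $\sigma:=2$ if $j=\nu$. Then $0\le a-j+1<\sigma$, and $a-j+1=0$ exactly when $a$ is critical.

For $\rho\ge1$ we have $\tilde F(\{|u|\le\rho\})\le C\rho^\nu$. The right side of \eqref{g} is then at most $C\rho^{-\nu-1}n^{-\sigma}\prod_in_i^2\prod_{i<j}n_i^{-1}$. Since $L_*\ge cL(n)$,
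$$
\mu_\la(\{|u|\ge1\})\le Cn^{a-j+1-\sigma}/L(n)\to0 .
$$
The hypothesis gives $F(\{0\})=0$. For $s=2^k\ge1$, the hypothesis and \eqref{g} give
\begin{equation}\label{shell}
\mu_\la\Big(\Big\{\frac1{2s}<|u|\le\frac1s\Big\}\Big)\le C\,\frac{L(s)}{L_*}\Big(\frac sn\Big)^{j-1-a}\min\Big(1,\frac{n_{j-1}}s\Big)\min\Big(1,\frac sn\Big)^\sigma,
\end{equation}
where $n_0:=\infty$.

If $a$ is not critical, Potter's bounds show that \eqref{shell} is at most $C\min(s/n,n/s)^\delta$ for some $\delta>0$. Summing over dyadic $s$ gives \eqref{conc}.

If $a$ is critical, the shells with $n_j\le s\le n_{j-1}$ have total mass $O(1)$, by the definition of $L_*$. For fixed $K$, the shells with $s\le Kn_j$ or $s\ge n_{j-1}/(2K)$ have total mass at most $C_K(L(n_j)+L(n_{j-1}))/L_*$. This tends to zero. Indeed, $n_{j-1}/n_j\to\infty$, and $\int_m^{Mm}L(s)\d s/s\sim L(m)\log M$ as $m\to\infty$, for every $M>1$. Thus \eqref{conc} holds in this case too. \hfill$\Box$

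\end{document}
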